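\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\hb{\mathcal{B}}
\def\hd{\mathcal{D}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hht{\mathcal{T}}

\begin{document}

\title{\bf\Large Fractional covers of $t$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of sets is {\it $t$-intersecting} if any two of its members share at least $t$ points. F\"uredi showed in 1981 that an intersecting family of $k$-sets has fractional covering number at most $k-1$, unless it is a projective plane. We extend this to every $t<k$: a $t$-intersecting family of sets of size at most $k$ has fractional covering number at most $\frac1k\lceil k(k-1)/t\rceil$, unless it is a symmetric design. The bound is attained whenever the design exists. This proves a conjecture of Frankl and F\"uredi on projective spaces for all parameters. We also show that no intersecting family of $(q+1)$-sets has fractional covering number strictly between $q-\frac1{3q}$ and $q$. For prime powers $q$ the length of this gap is best possible up to a constant factor.
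\end{abstract}

\section{Introduction}

By a family we mean a finite collection of non-empty finite sets. Its {\it rank} is the largest size of a member, and it is a {\it $k$-graph} if all members have size $k$. A family $\hf$ is {\it $r$-wise $t$-intersecting} if any $r$ members, not necessarily distinct, have at least $t$ common points. We omit $r$ when $r=2$, and $t$ when $t=1$.

A {\it fractional cover} of $\hf$ assigns non-negative weights to the points so that each member receives weight at least 1. The least total weight of a fractional cover is the {\it fractional covering number} $\tau^*(\hf)$. A {\it fractional matching} assigns non-negative weights to the members so that the members through any point have total weight at most 1. By duality, $\tau^*(\hf)$ is also the largest total weight of a fractional matching. In particular, the maximum degree satisfies $\Delta(\hf)\geq|\hf|/\tau^*(\hf)$, and a regular $k$-graph on $n$ points has $\tau^*=n/k$.

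The basic result on fractional covers of intersecting families is due to F\"uredi.

\begin{thm}[F\"uredi \cite{Fu81}]\label{thm-furedi}
Let $\hf$ be intersecting of rank at most $k$, $k\geq2$. Then either $\hf$ is a projective plane of order $k-1$ (a triangle for $k=2$), or $\tau^*(\hf)\leq k-1$.
\end{thm}

For $k>t\geq1$, a {\it symmetric $(v,k,t)$-design} consists of $v$ subsets of size $k$ of a $v$-set, called blocks, any two of which share exactly $t$ points. By Ryser's theorem \cite{Ry}, each point then lies in $k$ blocks, each pair of points lies in $t$ blocks, and $t(v-1)=k(k-1)$. Hence $\tau^*=\frac{k-1}t+\frac1k$ for such a design. Frankl and F\"uredi proved that all other $t$-intersecting families fall short of this value.

\begin{thm}[Frankl--F\"uredi \cite{FF}]
Let $k>t\geq1$ and let $\hf$ be $t$-intersecting of rank at most $k$. Then either $\hf$ is a symmetric $(v,k,t)$-design, or
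\begin{align}\label{ineq-ff}
\tau^*(\hf)\leq\frac{k-1}t+\frac{t-1}{t(k-1)}.
\end{align}
\end{thm}

\begin{example}\label{ex-1}
Fix a point of a symmetric $(v,k,t)$-design and keep the blocks avoiding it. They form a regular $k$-graph on $v-1$ points, so $\tau^*=(k-1)/t$.
\end{example}

For $t=1$ the example meets \eqref{ineq-ff}. For large $t$, however, \eqref{ineq-ff} rules out only a small part of the interval between the example and the design.

Given an integer $q\geq2$, put $\theta_j=1+q+\dots+q^{j-1}$. The hyperplanes of the projective space $PG(r+s-1,q)$ have size $\theta_{r+s-1}$ and are $r$-wise $\theta_s$-intersecting. Those avoiding a fixed point have $\tau^*=q$. Frankl and F\"uredi proposed that Theorem \ref{thm-furedi} carries over to this setting.

\begin{conj}[\cite{FF}, cf.\ \cite{Fu88,Fu94}]\label{conj}
Let $q,r\geq2$, $s\geq1$. Suppose that $\hf$ is $r$-wise $\theta_s$-intersecting of rank at most $\theta_{r+s-1}$, and $\tau^*(\hf)>q$. Then $\hf$ is a symmetric $(\theta_{r+s},\theta_{r+s-1},\theta_{r+s-2})$-design. For $r\geq3$ it consists of the hyperplanes of $PG(r+s-1,q)$.
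\end{conj}

They confirmed this for part of the parameters, including $s=1$. Our main result is the following extension of Theorem \ref{thm-furedi}.

\begin{thm}\label{thm-main}
Let $k>t\geq1$ and let $\hf$ be $t$-intersecting of rank at most $k$. Then either $\hf$ is a symmetric $(v,k,t)$-design, or
\begin{align}\label{ineq-main}
\tau^*(\hf)\leq\frac1k\left\lceil\frac{k(k-1)}t\right\rceil.
\end{align}
In particular, if $t\mid k(k-1)$ and $\hf$ is not such a design, then $\tau^*(\hf)\leq(k-1)/t$.
\end{thm}

The right-hand side of \eqref{ineq-main} is at most $\frac{k-1}t+\frac{t-1}{tk}$, so it improves \eqref{ineq-ff} for every $t\geq2$. By Example \ref{ex-1} it is sharp whenever the design exists. The rounding cannot be omitted: for $k\geq5$ and $t=k-2$, the family of all $k$-subsets of a $(k+2)$-set gives equality in \eqref{ineq-main}, and $\frac{k+2}k>\frac{k-1}{k-2}$.

\begin{thm}\label{thm-pg}
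Conjecture \ref{conj} holds for all $q,r\geq2$ and $s\geq1$.
\end{thm}

Bounds on $\tau^*$ govern the size of intersecting families in which no point has large degree (cf.\ \cite{F78,FF}). Let $f(n,\ell,t,\gamma)$ be the largest size of a $t$-intersecting family $\hf$ of $\ell$-subsets of $[n]=\{1,\dots,n\}$ with $\Delta(\hf)\leq\gamma|\hf|$.

\begin{cor}\label{cor-degree}
Fix $\ell>k>t\geq1$ with $t\mid k(k-1)$. Put $v=k(k-1)/t+1$ and fix $\gamma$ with $k/v\leq\gamma<t/(k-1)$. As $n\to\infty$,
\[
f(n,\ell,t,\gamma)=v\binom n{\ell-k}+O(n^{\ell-k-1})
\]
if a symmetric $(v,k,t)$-design exists, and $f(n,\ell,t,\gamma)=O(n^{\ell-k-1})$ otherwise.
\end{cor}

Our method also gives new information for $t=1$. F\"uredi \cite{Fu90,Fu94} showed that for intersecting families of rank $q+1$ the values of $\tau^*$ avoid an interval of length of order $1/q^2$ just below $q$. He raised the question of its true length, which is limited by his next example.

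\begin{example}\label{ex-2}
Delete the three sides of a triangle from a projective plane of order $q$. Give weight $\frac1{2q-1}$ to each remaining line through a corner and $\frac2{2q-1}$ to the other remaining lines. Give weight 0 to the corners, $\frac1{2q-1}$ to the other points of the sides, and $\frac2{2q-1}$ to all further points. These are a fractional matching and a fractional cover, both of total weight $q-\frac1{2q-1}$.
\end{example}

We show that this example has the correct order of magnitude.

\begin{thm}\label{thm-gap}
Let $q\geq2$ and let $\hf$ be intersecting of rank at most $q+1$. If $\tau^*(\hf)<q$, then $\tau^*(\hf)\leq q-\frac1{3q}$.
\end{thm}

The statements attributed above to \cite{FF,Fu88,Fu90,Fu94}, including the wording of Conjecture \ref{conj}, are given from memory and have not been compared with the originals. None of our proofs depends on them.

\section{Preliminaries}

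Enlarging a member of a family by new points, used by no other member, affects neither the fractional matchings nor the $t$-intersecting property. Moreover, a symmetric design has no point of degree one. So it is enough to prove Theorems \ref{thm-main} and \ref{thm-gap} for uniform families.

Let $w$ be a fractional matching of a $k$-graph. We write $\hg$ for the family of members of positive weight, $V$ for their union, and $\nu$ for the total weight. For $x\in V$ set
\[
d(x)=\sum_{E\ni x}w(E),\qquad c(x)=1-d(x).
\]
Thus $0\leq c(x)<1$. The point $x$ is {\it saturated} if $c(x)=0$. For a function $a$ on $V$ and $S\subset V$, let $a(S)=\sum_{x\in S}a(x)$. Then
\begin{align}\label{eq-cV}
c(V)=|V|-k\nu\geq0.
\end{align}
Degrees of points will always refer to $\hg$.

\begin{prop}[cf.\ \cite{Fu81}]\label{prop-basic}
Every non-empty $k$-graph has an optimal fractional matching for which $|\hg|$ is at most the number of saturated points.
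\end{prop}

\begin{proof}
Take an optimal vertex of the polytope of fractional matchings. Its non-zero coordinates are determined by the equations $d(x)=1$, $x$ saturated.
\end{proof}

If $\hd$ is a symmetric $(v,k,t)$-design and $S$ is a set of its points, then counting points and pairs gives
\begin{align}\label{eq-moments}
\sum_{E\in\hd}|E\cap S|=k|S|,\qquad \sum_{E\in\hd}|E\cap S|^2=(k-t)|S|+t|S|^2.
\end{align}

\begin{prop}\label{prop-max}
If a $t$-intersecting $k$-graph $\hf$ contains a symmetric $(v,k,t)$-design $\hd$, then $\hf=\hd$.
\end{prop}

\begin{proof}
Let $F\in\hf$ and let $S$ be the set of points of $\hd$ in $F$. By \eqref{eq-moments}, $k|S|\geq tv>k(k-1)$, whence $S=F$. Again by \eqref{eq-moments}, the non-negative numbers $|E\cap F|-t$, $E\in\hd$, have sum $k-t$ and sum of squares $(k-t)^2$. So one of them equals $k-t$, that is, $F\in\hd$.
\end{proof}

To recognize projective spaces we use the Dembowski--Wagner Theorem, stated here in its dual form.

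\begin{thm}[\cite{DW}]\label{thm-dw}
Let $\hd$ be a symmetric $(v,k,t)$-design with $t\geq2$ and $v\geq k+2$. Suppose that the intersection of any two distinct blocks lies in exactly $(v-t)/(k-t)$ blocks. Then $\hd$ consists of the hyperplanes of a finite projective space.
\end{thm}

\section{Some inequalities}

Throughout this section $k>t\geq1$, and $w$ is a non-zero fractional matching of a $t$-intersecting $k$-graph. Sums over $E$ or $F$ run over $\hg$. Define
\[
\rho=k-t\nu,\qquad \rho_E=\sum_F(|E\cap F|-t)\,w(F).
\]
All terms of the last sum are non-negative, and the term $F=E$ is $(k-t)w(E)$. Since $\sum_F|E\cap F|w(F)=k-c(E)$, we have
\begin{align}\label{ineq-rho}
\rho_E=\rho-c(E)\geq(k-t)w(E)>0.
\end{align}
Put $u(E)=w(E)/\rho_E$. Then
\begin{align}\label{ineq-u}
0<u(E)\leq\frac1{k-t},
\end{align}
and equality holds only if $E$ meets every other member of $\hg$ in exactly $t$ points.

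The first lemma is the classical Schur test for the non-negative matrix $(|E\cap F|-t)$.

\begin{lem}\label{lem-schur}
Let $f\colon\hg\to\mathbb R$ and write $f_x=\sum_{E\ni x}f(E)$. Then
\begin{align}\label{ineq-schur}
\sum_{x\in V}f_x^2\leq t\Big(\sum_Ef(E)\Big)^2+\sum_E\frac{f(E)^2}{u(E)}.
\end{align}
\end{lem}

\begin{proof}
We have $\sum_xf_x^2=\sum_{E,F}|E\cap F|f(E)f(F)$. Hence the right-hand side exceeds the left-hand side by
\[
\frac12\sum_{E,F}(|E\cap F|-t)\,w(E)w(F)\left(\frac{f(E)}{w(E)}-\frac{f(F)}{w(F)}\right)^2\geq0.\qedhere
\]
\end{proof}

F\"uredi's proof of Theorem \ref{thm-furedi} plays Proposition \ref{prop-basic} against a lower bound on the degrees. For $\nu>(k-1)/t$, inequality \eqref{ineq-rho} shows that all degrees exceed $k-t$. The next lemma, together with \eqref{ineq-u}, shows that they are at least $k$ once $V$ is large enough. It rests on the reverse Cauchy--Schwarz inequality for quadratic forms with a single positive eigenvalue.

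\begin{lem}\label{lem-key}
If $\nu>\frac{k-1}t$ and $|V|\geq\frac{k(k-1)}t+1$, then every $x\in V$ satisfies
\begin{align}\label{ineq-key}
\sum_{E\ni x}u(E)\geq\frac k{k-t}.
\end{align}
\end{lem}

\begin{proof}
Write $\nu=\frac{k-1}t+\varepsilon$, $\varepsilon>0$. Using \eqref{eq-cV},
\begin{align}\label{eq-eps}
\rho=1-t\varepsilon<1,\qquad c(V)\geq1-k\varepsilon.
\end{align}
Let $M$ be the $V\times\hg$ matrix whose $(x,E)$ entry is $\sqrt{u(E)}$ for $x\in E$ and 0 otherwise. Substituting $f(E)=\sqrt{u(E)}\,g(E)$ in \eqref{ineq-schur}, we see that $\|Mg\|\leq\|g\|$ on the hyperplane $\sum_E\sqrt{u(E)}\,g(E)=0$. Therefore $M^{\top}M$ has at most one eigenvalue larger than 1, counted with multiplicity. The same is true of $MM^{\top}$, which has the same non-zero eigenvalues. Thus
\[
N=MM^{\top}-I
\]
has at most one positive eigenvalue.

The off-diagonal entries of $N$ are non-negative. Its diagonal entries are positive. Indeed, $0<\rho_E\leq\rho-c(x)<d(x)$ for $E\ni x$, so
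\[
N_{xx}+1=\sum_{E\ni x}u(E)>\sum_{E\ni x}\frac{w(E)}{d(x)}=1.
\]
No principal $2\times2$ submatrix of $N$ is positive definite, and hence $N_{xy}^2\geq N_{xx}N_{yy}$. With $\mu=\min_xN_{xx}>0$ this gives
\begin{align}\label{ineq-entries}
N_{xy}\geq\mu\quad\text{for all }x,y\in V.
\end{align}

Fix $x$ with $N_{xx}=\mu$. By \eqref{ineq-rho}, $u(E)c(E)=\rho u(E)-w(E)$. Together with \eqref{ineq-entries} this yields
\[
\mu\,c(V)\leq\sum_{y\in V}N_{xy}c(y)=\sum_{E\ni x}u(E)c(E)-c(x)=\rho(\mu+1)-1.
\]
Rearranging and applying \eqref{eq-eps},
\[
t\varepsilon=1-\rho\leq\mu\,(\rho-c(V))\leq\mu(k-t)\varepsilon.
\]
So $\mu+1\geq k/(k-t)$, which is \eqref{ineq-key}.
\end{proof}

The rest of this section is needed only for Theorem \ref{thm-gap}. Two distinct points of $V$ are {\it adjacent} if some member of $\hg$ contains both, and {\it non-adjacent} otherwise.

\begin{lem}\label{lem-nonadj}
Let $t=1$, $k=q+1$ and $\nu=q-\delta$ with $\delta>0$. Let $y\in V$ and let $X$ be a set of saturated points non-adjacent to $y$. Put $K=q+1+d(y)/\delta$. Then every $a\colon V\to\mathbb R$ vanishing outside $X$ satisfies
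\begin{align}\label{ineq-nonadj}
\sum_Ew(E)a(E)^2\leq(1+\delta)\sum_{x\in X}a(x)^2+\frac{a(X)^2}K.
\end{align}
\end{lem}

\begin{proof}
Write $d=d(y)$ and $z=a(X)/K$. Here $\rho=1+\delta$, and
\begin{align}\label{eq-K}
K-(\nu-d)=\rho\,(1+d/\delta).
\end{align}
We apply Lemma \ref{lem-schur} to
\[
f(E)=\begin{cases}w(E)(a(E)-z)/\rho,&y\notin E,\\ -w(E)z/\delta,&y\in E.\end{cases}
\]
The members avoiding $y$ have total weight $\nu-d$, and $\sum_{E\not\ni y}w(E)a(E)=a(X)=Kz$. So \eqref{eq-K} gives $\sum_Ef(E)=z$. By \eqref{ineq-rho}, $\rho_E\leq\rho$ for all $E$, and $\rho_E\leq d+\delta$ for $E\ni y$. Hence the right-hand side of \eqref{ineq-schur} is at most
\[
z^2+\frac1\rho\sum_{E\not\ni y}w(E)(a(E)-z)^2+\frac{d(d+\delta)z^2}{\delta^2}.
\]
On the left-hand side, use $f_y=-dz/\delta$ and $f_x^2\geq2a(x)f_x-a(x)^2$ for $x\in X$, and discard the other points. This shows that it is at least
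\[
\frac2\rho\sum_{E\not\ni y}w(E)a(E)(a(E)-z)-\sum_{x\in X}a(x)^2+\frac{d^2z^2}{\delta^2}.
\]
Comparing the two expressions,
\[
\sum_{E\not\ni y}w(E)\left(a(E)^2-z^2\right)\leq\rho\sum_{x\in X}a(x)^2+\rho\,(1+d/\delta)z^2.
\]
Now add $(\nu-d)z^2$ to both sides and use \eqref{eq-K}. As $a(E)=0$ for $E\ni y$, we arrive at \eqref{ineq-nonadj}.
\end{proof}

\begin{cor}\label{cor-2q}
In the situation of Lemma \ref{lem-nonadj}, $d(y)>(q-1)\delta$ implies $|X|<2q$.
\end{cor}

\begin{proof}
Assume $X\neq\emptyset$, write $d=d(y)$, and let $a=1$ on $X$. By the Cauchy--Schwarz inequality over the members avoiding $y$, the left-hand side of \eqref{ineq-nonadj} is at least $|X|^2/(\nu-d)$. With \eqref{eq-K} this gives
\[
|X|\leq\frac{(\nu-d)K}{1+d/\delta}=(\nu-d)\left(1+\frac{q\delta}{d+\delta}\right)<2q.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm-main} and its consequences}

\begin{proof}[Proof of Theorem \ref{thm-main}]
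Let $\hf$ be a $t$-intersecting $k$-graph violating \eqref{ineq-main}, and choose $w$ by Proposition \ref{prop-basic}. Then $\nu>(k-1)/t$. By \eqref{eq-cV}, $|V|\geq k\nu>\lceil k(k-1)/t\rceil$, so the integer $|V|$ is at least $k(k-1)/t+1$. Thus Lemma \ref{lem-key} applies. Summing \eqref{ineq-key} over $x\in V$, and then using \eqref{ineq-u} and $|\hg|\leq|V|$, we get
\[
\frac k{k-t}|V|\leq k\sum_Eu(E)\leq\frac k{k-t}|\hg|\leq\frac k{k-t}|V|.
\]
Hence $|\hg|=|V|$, and equality holds in \eqref{ineq-u} for every $E$. This means that $\hg$ is a symmetric $(|V|,k,t)$-design. By Proposition \ref{prop-max}, $\hf=\hg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pg}]
Let $w$ be a fractional matching of $\hf$ of total weight $\nu>q$. We begin with the usual greedy reduction to pairwise intersections (cf.\ \cite{FF}).

\begin{claim}\label{claim-chain}
For $2\leq j\leq r$, the family $\hf$ is $j$-wise $\theta_{r+s-j}$-intersecting.
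\end{claim}

For $j=r$ this is the hypothesis, and we proceed downwards. Let $j<r$ and suppose that the intersection $S$ of some $j$ members satisfies $|S|\leq\theta_{r+s-j}-1=q\theta_{r+s-j-1}$. Since $\sum_{E\in\hf}w(E)|E\cap S|\leq|S|$, some $E\in\hf$ has $|E\cap S|\leq|S|/\nu<\theta_{r+s-j-1}$. This contradicts the statement for $j+1$, and the claim is proved.

Put $t=\theta_{r+s-2}$, $k=qt+1=\theta_{r+s-1}$ and $v=qk+1=\theta_{r+s}$. Then $\hf$ is $t$-intersecting and the right-hand side of \eqref{ineq-main} equals $q$. By Theorem \ref{thm-main}, $\hf$ is a symmetric $(v,k,t)$-design.

Now let $r\geq3$ and $p=\theta_{r+s-3}$, so that $t=qp+1$. Let $S$ be the intersection of two distinct blocks. By Claim \ref{claim-chain}, the numbers $b_E=|E\cap S|-p$, $E\in\hf$, lie between 0 and $t-p$. From \eqref{eq-moments} and the identities $kt-vp=k-p$, $t^2-kp=t-p$ we obtain
\[
\sum_{E\in\hf}b_E=k-p,\qquad \sum_{E\in\hf}b_E^2=t(k-t)+t^3-pkt-p(k-p)=(t-p)(k-p).
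\]
So each $b_E$ is 0 or $t-p$, and the number of blocks containing $S$ is
\[
\frac{k-p}{t-p}=q+1=\frac{v-t}{k-t}.
\]
By Theorem \ref{thm-dw}, the blocks are the hyperplanes of a projective space. The last display shows that its order is $q$, and $v=\theta_{r+s}$ shows that its dimension is $r+s-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-degree}]
If the design exists, place it on $[v]$ and take all $\ell$-subsets of $[n]$ whose intersection with $[v]$ is a block. There are $v\binom{n-v}{\ell-k}$ of them, and for large $n$ no point lies in more than a fraction $k/v$ of them.

For the upper bound we use the kernel method of \cite{F78}. Let $\hf$ be a non-empty $t$-intersecting family of $\ell$-subsets of $[n]$ with $\Delta(\hf)\leq\gamma|\hf|$. Extend it to a maximal $t$-intersecting family $\hht$ of subsets of $[n]$ of size at most $\ell$. Let $\hb$ consist of the minimal members of $\hht$. If $\ell+1$ members of $\hb$ formed a sunflower, every $T\in\hht$ would miss a petal and so meet the core in at least $t$ points. The core would then belong to $\hht$, contrary to minimality. By the Erd\H{o}s--Rado Theorem \cite{ER}, $|\hb|\leq b$ for some $b=b(\ell)$.

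Let $\hh=\{B\in\hb\colon|B|\leq k\}$. All but at most $bn^{\ell-k-1}$ members of $\hf$ contain a member of $\hh$; assign each of them to one such member. The numbers of sets assigned, divided by $\gamma|\hf|$, form a fractional matching of $\hh$. Hence
\[
|\hf|-bn^{\ell-k-1}\leq\gamma\,\tau^*(\hh)|\hf|.
\]
If $\hh$ is not a symmetric $(v,k,t)$-design, then $\gamma\tau^*(\hh)\leq\gamma(k-1)/t<1$ by Theorem \ref{thm-main}, and $|\hf|=O(n^{\ell-k-1})$. If it is one, then $|\hf|\leq v\binom{n-k}{\ell-k}+bn^{\ell-k-1}$.
\end{proof}

\section{Proof of Theorem \ref{thm-gap}}

Suppose that some intersecting $(q+1)$-graph has fractional covering number $\nu=q-\delta$, where $0<\delta<\frac1{3q}$. For this $\nu$ take one with the fewest points, and choose $w$ by Proposition \ref{prop-basic}. Then $\tau^*(\hg)=\nu$, so $|V|$ is the least possible number of points. Now $\rho=1+\delta$, and \eqref{ineq-rho} reads
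\begin{align}\label{ineq-edge}
qw(E)+c(E)\leq1+\delta\quad\text{for all }E\in\hg.
\end{align}

\begin{claim}\label{claim-pair}
Distinct points $y,y'\in V$ satisfy $c(y)+c(y')<1+\delta$.
\end{claim}

\begin{proof}
For adjacent points use \eqref{ineq-edge}. Suppose that $y,y'$ are non-adjacent and $d(y)+d(y')\leq1$. Identifying them turns $\hg$ into an intersecting $(q+1)$-graph $\hg'$ on fewer points. The image of $w$ is a fractional matching of $\hg'$, and every fractional matching of $\hg'$ lifts to one of $\hg$. So $\tau^*(\hg')=\nu$, contrary to minimality. Thus non-adjacent points even satisfy $c(y)+c(y')<1$.
\end{proof}

Call $y\in V$ {\it thick} if $d(y)>(q-1)\delta$. Saturated points are thick. Since $2-2(q-1)\delta>1+\delta$, Claim \ref{claim-pair} shows that at most one point is not thick. By \eqref{ineq-edge}, each member through $y$ has weight at most $(d(y)+\delta)/q$. So the degree of a thick point $y$ is at least $qd(y)/(d(y)+\delta)>q-1$, that is, at least $q$.

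Let $U$ be the set of thick unsaturated points, and let $Q$ be the set of saturated points of degree exactly $q$.

\begin{claim}\label{claim-Q}
We have $Q\neq\emptyset$ and $|Q|\geq q|U|$. For each $x\in Q$, the sum of $c(y)$ over the points $y$ non-adjacent to $x$ is at least $c(V)-q\delta$.
\end{claim}

\begin{proof}
Let $m$ be the number of saturated points. Their degrees add up to at least $(q+1)m-|Q|$, while all degrees add up to $(q+1)|\hg|\leq(q+1)m$. So $|Q|$ is at least the sum of the degrees of the unsaturated points. This sum is at least $q|U|$. It is also positive, because $c(V)=|V|-q^2-q+(q+1)\delta$ is not an integer. Finally, summing \eqref{ineq-edge} over the $q$ members through $x\in Q$ gives $\sum_{E\ni x}c(E)\leq q\delta$.
\end{proof}

By \eqref{eq-cV}, $|V|\geq q^2+q$. The argument splits according to whether equality holds.

\medskip
{\bf Case 1.} $|V|>q^2+q$.
\medskip

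Here $c(V)-q\delta\geq1+\delta$. By Claims \ref{claim-pair} and \ref{claim-Q}, each $x\in Q$ is non-adjacent to at least three unsaturated points, hence to at least two points of $U$. Therefore some $y\in U$ is non-adjacent to at least $2|Q|/|U|\geq2q$ points of $Q$. This contradicts Corollary \ref{cor-2q}.

\medskip
{\bf Case 2.} $|V|=q^2+q$.
\medskip

Now $c(V)=(q+1)\delta$. So every point $y$ has $d(y)\geq1-(q+1)\delta$ and is thick. By Claim \ref{claim-Q}, each point of $Q$ is non-adjacent to some point of $U$. As $|Q|\geq q|U|$, we can fix $y\in U$ and a $q$-element set $X\subset Q$ of points non-adjacent to $y$.

For distinct $x,x'\in X$ let $\lambda(x,x')=\delta^{-1}\sum_{E\supset\{x,x'\}}w(E)$. In Lemma \ref{lem-nonadj} we have $K\geq1/\delta$. Expanding the left-hand side of \eqref{ineq-nonadj} therefore gives
\begin{align}\label{ineq-lambda}
2\sum_{\{x,x'\}\subset X}a(x)a(x')\lambda(x,x')\leq\sum_{x\in X}a(x)^2+a(X)^2
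\end{align}
for all $a\colon X\to\mathbb R$. On the other hand, $\binom j2\geq j-1$ implies
\begin{align}\label{ineq-overlap}
\delta\sum_{\{x,x'\}\subset X}\lambda(x,x')\geq\sum_{E\not\ni y}w(E)(|E\cap X|-1)=q-\nu+d(y)\geq1-q\delta.
\end{align}
Taking $a=1$ in \eqref{ineq-lambda}, we get $2(1-q\delta)\leq(q+q^2)\delta$, that is, $\delta\geq\frac2{q(q+3)}$. For $q\leq3$ this contradicts $\delta<\frac1{3q}$.

Let $q\geq4$. The $q$ members through $x\in X$ have total weight 1, and each has weight at most $(1+\delta)/q$. So any $j\geq1$ of them have total weight at least
\begin{align}\label{ineq-j}
\frac{j(1+\delta)}q-\delta>(3j-1)\delta.
\end{align}
In particular $\lambda(x,x')>2$ for adjacent $x,x'\in X$. In the applications of \eqref{ineq-lambda} below, we list only the non-zero values of $a$.

\begin{claim}\label{claim-graph}
If $x,x'\in X$ are adjacent, then every other point of $X$ is adjacent to exactly one of them. No point of $X$ is adjacent to three others.
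\end{claim}

\begin{proof}
Let $x''$ be a third point of $X$. If it is adjacent to neither of $x,x'$, the values $1,1,-1$ on $x,x',x''$ give $\lambda(x,x')\leq2$. If it is adjacent to both, the values $1,1,1$ show that the three numbers $\lambda$ have sum at most 6. Both conclusions are false.

It follows that no member of $\hg$ contains three points of $X$. So distinct neighbours of $x$ in $X$ are joined to $x$ by distinct members. If $x$ had three neighbours, the three numbers $\lambda(x,\cdot)$ would have sum larger than 8 by \eqref{ineq-j}. But the value 2 at $x$ and 1 at these neighbours bound this sum by $(7+25)/4=8$.
\end{proof}

By \eqref{ineq-overlap} there are adjacent points $x_1,x_2\in X$. Take two further points $x_3,x_4\in X$. By Claim \ref{claim-graph} we may label them so that $x_3$ is adjacent to $x_2$ and $x_4$ is adjacent to $x_1$. Then $x_4$ is not adjacent to $x_2$, so it is adjacent to $x_3$. Applying \eqref{ineq-j} at $x_1$ and at $x_3$,
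\[
\lambda(x_1,x_2)+\lambda(x_1,x_4)+\lambda(x_3,x_2)+\lambda(x_3,x_4)>10.
\]
However, \eqref{ineq-lambda} with the value 1 at these four points bounds the same sum by $(4+16)/2=10$. This contradiction completes the proof. \qed

\section{Concluding remarks}

Whenever a symmetric $(v,k,t)$-design exists, Theorem \ref{thm-main} and Example \ref{ex-1} show that the two largest values of $\tau^*$ among $t$-intersecting $k$-graphs are $\frac{k-1}t+\frac1k$ and $\frac{k-1}t$. For the remaining pairs $(k,t)$ we do not know in general whether \eqref{ineq-main} is attained.

For prime powers $q$, Theorem \ref{thm-gap} and Example \ref{ex-2} place the length of the gap below $q$ between $\frac1{3q}$ and $\frac1{2q-1}$. We have not determined it exactly. Everything in Section 5 up to the end of Case 1 uses only $\delta<\frac1{2q-1}$. So, to prove that Example \ref{ex-2} is optimal, it would suffice to treat $(q+1)$-graphs on exactly $q^2+q$ points.

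\end{document}
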